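\documentclass[a4paper,10pt,fleqn]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\td}{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\begin{document}

\title{A short proof of the heat kernel theorems for\\ Bessel operators on symmetric cones}
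\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"ollers expressed the heat kernel of the Bessel operators on a symmetric cone by an $I$-Bessel function, and showed that the heat kernel transform maps $L^2$ unitarily onto a Bergman space with a $K$-Bessel weight. His proof rests on the theory of the Fock model for unitary highest weight representations. We prove both theorems directly, for the full range of parameters, from the Gamma integral of the cone and Schur orthogonality for polynomials. The heat kernel is identified by its action on exponentials, the Bergman space by the moments of its weight, and unitarity then follows from the semigroup law.
\end{abstract}

\section*{Introduction}

The heat flow on $\RR^n$ turns square-integrable functions into entire functions. By the work of Segal and Bargmann (see \cite{Bar61}), the functions reached at time $t$ form a weighted Bergman space on $\CC^n$. For any self-adjoint elliptic operator $D\leq0$ on a manifold with a natural complexification, this suggests two problems:
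\begin{itemize}
\item find the integral kernel of $e^{tD}$,
\item describe the range of $e^{tD}$ as a space of holomorphic functions.
\end{itemize}
For the Laplacian of a compact Lie group or a compact symmetric space the range is again a weighted Bergman space, by Hall \cite{Hal94} and Stenzel \cite{Ste99}. Kr\"otz--\'Olafsson--Stanton \cite{KOS05} showed that this fails in general in the non-compact case.\\

M\"ollers \cite{Moe14} solved both problems for the Bessel operators $B_\lambda$ on an irreducible symmetric cone $\Omega\subseteq V$ of dimension $n$ and rank $r$. Here $\lambda>c(\Omega):=\frac nr-1$, and $B_\lambda$ acts in $L^2(\Omega,\td\mu_\lambda)$ for an equivariant measure $\td\mu_\lambda$. (All definitions are recalled in Section~\ref{sec:Cones}.) With the $I$-Bessel function $\calI_\lambda$ of the cone, put
\begin{align*}
 h_\lambda(t,z,w) &:= (2t)^{-r\lambda}e^{-\frac1t(\tr(z)+\tr(\overline w))}\calI_\lambda\left(\frac zt,\frac wt\right), && t>0,\ z,w\in V_\CC,\\
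 H_\lambda(t)f(x) &:= \int_\Omega h_\lambda(t,x,y)f(y)\td\mu_\lambda(y), && x\in\Omega.
\end{align*}
We write $\widetilde H_\lambda(t)f(z)$ for the same integral with $z\in V_\CC$ in place of $x$. Let $\calD$ be the space of functions $p(x)e^{-\tr(x)}$ with $p$ a polynomial.

\begin{thmalph}[see Theorems \ref{thm:Lp} \&\ \ref{thm:Generator}]\label{thm:A}
Let $\lambda>c(\Omega)$ and $1\leq p\leq\infty$. The integral $H_\lambda(t)f(x)$ converges absolutely for all $f\in L^p(\Omega,\td\mu_\lambda)$, and the operators $H_\lambda(t)$ form a semigroup of smoothing contractions of this space. The operator $B_\lambda$ is essentially self-adjoint on $\calD\subseteq L^2(\Omega,\td\mu_\lambda)$, and its closure satisfies $e^{tB_\lambda}=H_\lambda(t)$.
\end{thmalph}

The self-adjoint operator used in \cite{Moe14} comes from a unitary representation and acts on $\calD$ as the differential operator $B_\lambda$. By essential self-adjointness it is the operator of Theorem~\ref{thm:A}.

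The complexification of $\Omega$ is an open dense set $\Xi\subseteq V_\CC$. It carries a measure $\td\nu_\lambda$ and a weight $\omega_\lambda$ built from the $K$-Bessel function. Let $\calF_{\lambda,t}(\Xi)$ be the space of entire functions $F$ on $V_\CC$, identified with their restrictions to $\Xi$, for which
\begin{align*}
 \|F\|_{\lambda,t}^2 &:= \frac{(2t)^{-r\lambda}}{\Gamma_\Omega(\frac nr)}\int_\Xi|F(z)|^2e^{\frac1t\Re\tr(z)}\omega_\lambda\left(\frac zt\right)\td\nu_\lambda(z)<\infty.
\end{align*}

\begin{thmalph}[see Theorem \ref{thm:Image}]\label{thm:B}
Let $\lambda>c(\Omega)$ and $t>0$. Then $\calF_{\lambda,t}(\Xi)$ is a Hilbert space with reproducing kernel $h_\lambda(2t,z,w)$. For $f\in L^2(\Omega,\td\mu_\lambda)$ the function $\widetilde H_\lambda(t)f$ is the unique holomorphic extension of $H_\lambda(t)f$, and $\widetilde H_\lambda(t)$ maps $L^2(\Omega,\td\mu_\lambda)$ unitarily onto $\calF_{\lambda,t}(\Xi)$.
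\end{thmalph}

In \cite{Moe14} these theorems are deduced from the main results of \cite{Moe13}. These are the construction of a Fock space, the unitarity of the Segal--Bargmann transform between two models of a highest weight representation, and the integral formula and intertwining relation for the unitary inversion operator. Theorem~\ref{thm:B} is a rescaling of the first two, so its substance lies in \cite{Moe13}.

The proof below uses none of these results, no representation of the conformal group, and no differential equation for Bessel functions. Apart from basic Jordan algebra theory and functional analysis, its only input is Proposition~\ref{prop:FK}. This consists of three textbook facts about polynomials, in which neither $B_\lambda$ nor a Bessel function occurs. There are three steps.
\begin{enumerate}
\item The Gamma integral shows that $H_\lambda(t)$ maps each exponential $e^{-(a|x)}$ to a multiple of another exponential. This formula gives Theorem~\ref{thm:A}.
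\item Applied twice, the Gamma integral shows that the moments of the $K$-Bessel function are, up to a constant, the denominators of the $I$-Bessel series. By Schur orthogonality this determines the reproducing kernel of $\calF_{\lambda,t}(\Xi)$.
\item By the semigroup law, the functions $h_\lambda(t,\cdot,x)$ have the same inner products in $L^2$ as the functions $h_\lambda(2t,\cdot,x)$ have in $\calF_{\lambda,t}(\Xi)$. This gives Theorem~\ref{thm:B}.
\end{enumerate}

The individual techniques are known, and our contribution is to show that together they suffice. The first step is the Laplace transform method for Wishart processes, due to Bru \cite{Bru91} for real matrices and developed on symmetric cones by Cuchiero--Keller-Ressel--Mayerhofer--Teichmann \cite{CKMT16}. There $h_\lambda$ appears as a non-central Wishart density. The two Bessel integrals in Section~\ref{sec:BesselFunctions} are classical (see Herz \cite{Her55}, Clerc \cite{Cle88} and \cite[Chapters XV, XVI]{FK94}), and we include their proofs. Computing a reproducing kernel from integrals over compact orbits is a method of Lassalle \cite{Las78} and Faraut--Kor\'anyi \cite[Chapter XI]{FK94}; see also \cite{Far03}. The version closest to our second step is that of Engli\v s--Upmeier \cite[Lemma 4.2 \&\ Proposition 4.4]{EU19}. The third step is a standard reproducing kernel argument. It is close to the restriction principle of \'Olafsson--{\O}rsted \cite{OO96}, which is applied in \cite{Moe14} with the kernel taken from \cite{Moe13}.

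Section~\ref{sec:Example} illustrates the proof for $\Omega=\RR_+$. We do not consider the boundary orbits of $\Omega$, which are mentioned in a remark in \cite{Moe14} but are not part of the two theorems.\\

\textbf{Notation.} $\NN_0=\{0,1,2,\ldots\}$, $\RR_+=(0,\infty)$, $L^p=L^p(\Omega,\td\mu_\lambda)$. Hilbert space inner products are linear in the first argument. The parameter $\lambda>c(\Omega)$ is fixed throughout.

\section{Symmetric cones}\label{sec:Cones}

This section recalls the definitions, with the normalizations of \cite{Moe14}, and proves four short lemmas. Our reference for symmetric cones is \cite{FK94}.

\subsection{Jordan algebras, measures and complexifications}

Let $V$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with unit $e$, trace $\tr$, determinant $\Delta$ and inner product $(x|y)=\tr(xy)$. Its Peirce constant $d$ satisfies $c(\Omega)=\frac nr-1=(r-1)\frac d2$. The cone $\Omega$ consists of the elements with positive eigenvalues. If $\delta$ is the smallest eigenvalue of $a\in\Omega$, then
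\begin{align}
 (a|y) &\geq \delta\tr(y) \geq \delta|y|, & y\in\Omega.\label{eq:Coercive}
\end{align}
With $\td x$ the Euclidean measure on $V$, put
\begin{align*}
 \td\mu_\lambda(x) &:= \frac{2^{r\lambda}}{\Gamma_\Omega(\lambda)}\Delta(x)^{\lambda-\frac nr}\td x, & \Gamma_\Omega(\lambda) &:= \int_\Omega e^{-\tr(x)}\Delta(x)^{\lambda-\frac nr}\td x<\infty.
\end{align*}
Then $\td\mu_\lambda(sx)=s^{r\lambda}\td\mu_\lambda(x)$ for $s>0$. In particular, for $\delta>0$ the product of $e^{-\delta\tr(x)}$ with any polynomial lies in every $L^p$.

Let $G$ be the identity component of the group of linear automorphisms of $\Omega$. It is transitive on $\Omega$ and closed under taking adjoints. Let $K$ be the stabilizer of $e$, and let $G_\CC\subseteq\operatorname{GL}(V_\CC)$ be the connected complexification of $G$. We extend $(-|-)$ bilinearly to $V_\CC$. The norm $|z|$ and the adjoint $g^*$ refer to the Hermitian form $(z|\overline w)$. The unitary elements of $G_\CC$ form a compact real form $U$, with normalized Haar measure $\td u$. On $\Xi:=G_\CC\cdot e=U\Omega$ the measure $\td\nu_\lambda$ is defined by
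\begin{align*}
 \int_\Xi f(z)\td\nu_\lambda(z) &:= \int_\Omega\int_Uf(ux^{\frac12})\td u\td\mu_\lambda(x).
\end{align*}

\subsection{Bessel operators and exponentials}

In coordinates with respect to an orthonormal basis $(e_i)$ of $V$, the Bessel operator is
\begin{align*}
 B_\lambda &= \sum_{i,j}(x|e_ie_j)\frac{\partial^2}{\partial x_i\partial x_j}+\lambda\sum_i\tr(e_i)\frac{\partial}{\partial x_i}.
\end{align*}
On the exponentials $\psi_a(x):=e^{-(a|x)}$ it therefore acts by
\begin{align}
 B_\lambda\psi_a(x) &= \big((a^2|x)-\lambda\tr(a)\big)\psi_a(x).\label{eq:BOnExp}
\end{align}
Let $\calE\subseteq L^2$ be the linear span of the $\psi_a$, $a\in\Omega$. Recall that $\calD=\calP\psi_e$, where $\calP$ denotes the space of holomorphic polynomials on $V_\CC$.

\begin{lemma}\label{lem:Exp}
\begin{enumerate}
\item $\calE$ is dense in $L^2$.
\item The graphs of $B_\lambda|_\calE$ and $B_\lambda|_\calD$ have the same closure in $L^2\oplus L^2$.
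\end{enumerate}
\end{lemma}

\begin{proof}
For $f,g\in L^2$ put $\varphi(a):=\langle\psi_a,f\rangle+\langle B_\lambda\psi_a,g\rangle$. By \eqref{eq:Coercive} and \eqref{eq:BOnExp} the integrands are dominated locally uniformly in $a\in\Omega+iV$. Hence $\varphi$ is holomorphic on $\Omega+iV$ and may be differentiated under the integral sign.
\begin{enumerate}
\item Let $f\perp\calE$ and $g=0$. Then $\varphi$ vanishes on $\Omega$, and hence on $e+iV$. So the finite measure $\overline f\psi_e\td\mu_\lambda$ has Fourier transform zero, and $f=0$.
\item For $p\in\calP$ we have $p(-\frac{\partial}{\partial a})\varphi(e)=\langle p\psi_e,f\rangle+\langle B_\lambda(p\psi_e),g\rangle$. Since $\varphi$ vanishes on $\Omega$ if and only if its Taylor series at $e$ vanishes, the two graphs have the same orthogonal complement.\qedhere
\end{enumerate}
\end{proof}

\subsection{Spherical polynomials}

Let $\Delta_1,\ldots,\Delta_r$ be the principal minors for a fixed Jordan frame. The index $\m$ runs through all $(m_1,\ldots,m_r)\in\NN_0^r$ with $m_1\geq\ldots\geq m_r$. Put $|\m|=m_1+\cdots+m_r$ and
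\begin{align*}
 \Delta_\m &:= \Delta_1^{m_1-m_2}\cdots\Delta_{r-1}^{m_{r-1}-m_r}\Delta_r^{m_r}, & (\alpha)_\m &:= \prod_{j=1}^r\Big(\alpha-(j-1)\frac d2\Big)_{m_j},
\end{align*}
where $(b)_k=b(b+1)\cdots(b+k-1)$. The $G$-translates of $\Delta_\m$ span a space $\calP_\m$ of homogeneous polynomials of degree $|\m|$, whose dimension is denoted by $d_\m$. It contains the spherical polynomial $\Phi_\m(z):=\int_K\Delta_\m(kz)\td k$, which is positive on $\Omega$ and satisfies $\Phi_\m(e)=1$. The polynomial $\Phi_\m(z,w)$, holomorphic in $z$ and antiholomorphic in $w$, is characterized by
\begin{align}
 \Phi_\m(gz,w) &= \Phi_\m(z,g^*w), & \Phi_\m(z,e) &= \Phi_\m(z), & \Phi_\m(x,x) &= \Phi_\m(x^2)\label{eq:Phi}
\end{align}
for $g\in G_\CC$, $z,w\in V_\CC$ and $x\in V$ (see \cite[Section XI.3]{FK94}). We abbreviate
\begin{align*}
 E_\m(z,w) &:= \frac{d_\m}{(\frac nr)_\m}\Phi_\m(z,w).
\end{align*}
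The following facts are, in this order, Theorem XI.2.4, Propositions XI.3.3 \&\ XI.4.1, and Lemma XI.2.3 of \cite{FK94}.

\begin{proposition}\label{prop:FK}
\begin{enumerate}
\item $\calP=\bigoplus_\m\calP_\m$, and the $\calP_\m$ are irreducible and pairwise inequivalent under $G_\CC$, hence under $U$.
\item $E_\m$ is the reproducing kernel of $\calP_\m$ for the $U$-invariant Fischer inner product $[p,q]=\pi^{-n}\int_{V_\CC}p(z)\overline{q(z)}e^{-|z|^2}\td z$. Consequently
\begin{align}
 \sum_{|\m|=k}E_\m(z,w) &= \frac{(z|\overline w)^k}{k!}.\label{eq:ExpSeries}
\end{align}
\item (Gamma integral) For $\alpha>c(\Omega)$, $a\in\Omega$ and $p\in\calP_\m$,
\begin{align}
 \int_\Omega p(y)e^{-(a|y)}\Delta(y)^{\alpha-\frac nr}\td y &= \Gamma_\Omega(\alpha)(\alpha)_\m\Delta(a)^{-\alpha}p(a^{-1}).\label{eq:Gamma}
\end{align}
\end{enumerate}
\end{proposition}

By (1), the Taylor series of an entire function $F$ on $V_\CC$ can be written as $F=\sum_k\sum_{|\m|=k}F_\m$ with $F_\m\in\calP_\m$.

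\begin{lemma}\label{lem:Schur}
For $F$ entire, $x\in\Omega$ and $w\in V_\CC$ we have
\begin{align*}
 \int_UF(ux^{\frac12})\overline{E_\m(ux^{\frac12},w)}\td u &= \frac{\Phi_\m(x)}{(\frac nr)_\m}F_\m(w).
\end{align*}
\end{lemma}

\begin{proof}
Put $z=x^{\frac12}$. The Taylor series of $F$ converges uniformly on $Uz$, so we may assume that $F\in\calP_\n$ for some $\n$. For $q\in\calP_\m$, the functions $F(uz)=[F\circ u,E_\n(\cdot,z)]$ and $q(uz)=[q\circ u,E_\m(\cdot,z)]$ are matrix coefficients of $\calP_\n$ and $\calP_\m$, evaluated at $u^{-1}$. Schur orthogonality gives
\begin{align*}
 \int_UF(uz)\overline{q(uz)}\td u &= \frac{\delta_{\m\n}}{d_\m}[F,q]\,E_\m(z,z).
\end{align*}
Take $q=E_\m(\cdot,w)$ and use $\Phi_\m(z,z)=\Phi_\m(x)$.
\end{proof}

\subsection{Bessel functions}\label{sec:BesselFunctions}

\subsubsection*{$I$-Bessel function}

Since $\lambda>c(\Omega)$, all $(\lambda)_\m$ are positive. The $I$-Bessel function is
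\begin{align*}
 \calI_\lambda(z,w) &:= \sum_\m\frac{d_\m}{(\frac nr)_\m(\lambda)_\m}\Phi_\m(z,w) = \sum_\m\frac{E_\m(z,w)}{(\lambda)_\m}, & z,w\in V_\CC.
\end{align*}

\begin{lemma}\label{lem:I}
\begin{enumerate}
\item The series converges locally uniformly, and for every $\varepsilon>0$ there is a constant $C_\varepsilon$ with $\sum_\m|E_\m(z,w)|/(\lambda)_\m\leq C_\varepsilon e^{\varepsilon|z||w|}$.
\item $\calI_\lambda(x,y)=\calI_\lambda(y,x)>0$ for $x,y\in\Omega$.
\item For $a,x\in\Omega$ we have
\begin{align*}
 \int_\Omega\calI_\lambda(x,y)e^{-(a|y)}\td\mu_\lambda(y) &= 2^{r\lambda}\Delta(a)^{-\lambda}e^{(a^{-1}|x)}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For $b>0$ the positive sequence $\varepsilon^k(b)_k$ tends to infinity, so $1/(\lambda)_\m\leq C_\varepsilon\varepsilon^{|\m|}$. Further, $|E_\m(z,w)|^2\leq E_\m(z,z)E_\m(w,w)$. The Cauchy--Schwarz inequality and \eqref{eq:ExpSeries} thus give $\sum_{|\m|=k}|E_\m(z,w)|\leq|z|^k|w|^k/k!$. Now sum over $k$.
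\item Write $y=ge$ with $g\in G$. Then $\Phi_\m(x,y)=\Phi_\m(g^*x)>0$ by \eqref{eq:Phi}. Symmetry follows because reproducing kernels are Hermitian.
\item By (1) and \eqref{eq:Coercive}, the series for $\calI_\lambda(y,x)$ can be integrated term by term. By \eqref{eq:Gamma} the result is $2^{r\lambda}\Delta(a)^{-\lambda}\sum_\m E_\m(a^{-1},x)$, and \eqref{eq:ExpSeries} evaluates the sum.\qedhere
\end{enumerate}
\end{proof}

\subsubsection*{$K$-Bessel function}

For $x\in\Omega$ the $K$-Bessel function is
\begin{align*}
 \calK_\lambda(x) &:= \int_\Omega e^{-\tr(v^{-1})-(x|v)}\Delta(v)^{\lambda-\frac{2n}r}\td v = \int_\Omega e^{-\tr(v)-(x|v^{-1})}\Delta(v)^{-\lambda}\td v.
\end{align*}
The two integrals agree because $v\mapsto v^{-1}$ has absolute Jacobian $\Delta(v)^{-\frac{2n}r}$. The weight on $\Xi$ is $\omega_\lambda(ux^{\frac12}):=\calK_\lambda(\frac x4)$ for $u\in U$ and $x\in\Omega$.

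\begin{lemma}\label{lem:K}
For every $\m$ we have
\begin{align*}
 \int_\Omega\Phi_\m(x)\calK_\lambda(x)\td\mu_\lambda(x) &= 2^{r\lambda}\Gamma_\Omega(\tfrac nr)\,(\tfrac nr)_\m(\lambda)_\m.
\end{align*}
\end{lemma}

\begin{proof}
Insert the second integral for $\calK_\lambda$. The integrand is positive, so we may integrate over $x$ first. By \eqref{eq:Gamma} with $\alpha=\lambda$ and $a=v^{-1}$, this leaves $2^{r\lambda}(\lambda)_\m\int_\Omega\Phi_\m(v)e^{-\tr(v)}\td v$. Now apply \eqref{eq:Gamma} with $\alpha=\frac nr$ and $a=e$.
\end{proof}

\section{The heat kernel transform}

We first prove Theorem~\ref{thm:A} by letting the heat kernel act on exponentials. We then compute the reproducing kernel of the Bergman space and deduce Theorem~\ref{thm:B}.

\subsection{The heat kernel}

By Lemma~\ref{lem:I}~(2) the kernel $h_\lambda(t,x,y)$ is positive and symmetric on $\Omega\times\Omega$. Given $t,R>0$, Lemma~\ref{lem:I}~(1) with $\varepsilon=\frac t{2R}$ provides a constant $C$ such that
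\begin{align}
 |h_\lambda(t,z,y)| &\leq Ce^{-\frac1{2t}\tr(y)}, & |z|\leq R,\ y\in\Omega.\label{eq:KernelBound}
\end{align}
The right hand side lies in every $L^q$. Hence for $f\in L^p$, $1\leq p\leq\infty$, the integral $\widetilde H_\lambda(t)f(z)$ converges absolutely and, by dominated convergence, is an entire function of $z$.

\begin{proposition}\label{prop:Kernel}
Let $s,t>0$ and $x,y\in\Omega$.
\begin{enumerate}
\item (Exponentials) For $a\in\overline\Omega$ and $a_t:=a(e+ta)^{-1}$ we have
\begin{align}
 H_\lambda(t)\psi_a &= \Delta(e+ta)^{-\lambda}\psi_{a_t}.\label{eq:HOnExp}
\end{align}
\item (Normalization) $\int_\Omega h_\lambda(t,x,y)\td\mu_\lambda(y)=1$.
\item (Semigroup) $\int_\Omega h_\lambda(s,x,\xi)h_\lambda(t,\xi,y)\td\mu_\lambda(\xi)=h_\lambda(s+t,x,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Substituting $ty$ for $y$ and using Lemma~\ref{lem:I}~(3), we find
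\begin{align*}
 H_\lambda(t)\psi_a(x) &= 2^{-r\lambda}e^{-\frac1t\tr(x)}\int_\Omega\calI_\lambda\left(\frac xt,y\right)e^{-(e+ta|y)}\td\mu_\lambda(y)\\
 &= \Delta(e+ta)^{-\lambda}e^{-\frac1t(e-(e+ta)^{-1}|x)},
\end{align*}
and $e-(e+ta)^{-1}=ta_t$.
\item This is (1) for $a=0$.
\item The spectral decomposition of $a\in\Omega$ shows that $(a_t)_s=a_{s+t}$ and $\Delta(e+ta)\Delta(e+sa_t)=\Delta(e+(s+t)a)$. Hence $H_\lambda(s)H_\lambda(t)\psi_a(x)=H_\lambda(s+t)\psi_a(x)$ by (1). By Tonelli's theorem, the two sides of (3) therefore have the same integral against $\psi_a(y)\td\mu_\lambda(y)$. As functions of $y$, both are continuous by \eqref{eq:KernelBound} and integrable by (2). A finite measure on $\Omega$ is determined by its Laplace transform, so they agree.\qedhere
\end{enumerate}
\end{proof}

\subsection{The heat semigroup}

\begin{theorem}\label{thm:Lp}
For $1\leq p\leq\infty$ the operators $H_\lambda(t)$, $t>0$, form a semigroup of $K$-equivariant contractions of $L^p$ with values in $C^\infty(\Omega)$. On $L^2$ they are self-adjoint.
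\end{theorem}

\begin{proof}
Absolute convergence and smoothness were shown after \eqref{eq:KernelBound}. By Proposition~\ref{prop:Kernel}~(2), $h_\lambda(t,x,y)\td\mu_\lambda(y)$ is a probability measure, so $H_\lambda(t)$ is a contraction of $L^\infty$. For $p<\infty$, Jensen's inequality and the symmetry of the kernel give
\begin{align*}
 \|H_\lambda(t)f\|_p^p &\leq \int_\Omega\int_\Omega h_\lambda(t,x,y)|f(y)|^p\td\mu_\lambda(y)\td\mu_\lambda(x) = \|f\|_p^p.
\end{align*}
The semigroup law follows from Proposition~\ref{prop:Kernel}~(3), and self-adjointness from the symmetry of the real kernel. Finally, $K$ preserves $\tr$ and $\td\mu_\lambda$, and $\calI_\lambda(kx,ky)=\calI_\lambda(x,y)$ for $k\in K$ by \eqref{eq:Phi}.
\end{proof}

\begin{theorem}\label{thm:Generator}
$B_\lambda$ is essentially self-adjoint on $\calD$, and its closure satisfies $e^{tB_\lambda}=H_\lambda(t)$ on $L^2$.
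\end{theorem}

\begin{proof}
Let $a\in\Omega$. For $0\leq t\leq1$ the element $a_t$ stays in a compact subset of $\Omega$. The $t$-derivative of the right hand side of \eqref{eq:HOnExp} is therefore bounded by a fixed function $C(1+|x|)e^{-\delta\tr(x)}\in L^2$. Since $a_t=a-ta^2+O(t^2)$ and $\Delta(e+ta)=1+t\tr(a)+O(t^2)$, dominated convergence and \eqref{eq:BOnExp} give
\begin{align*}
 \lim_{t\downarrow0}\frac{H_\lambda(t)\psi_a-\psi_a}t &= \big((a^2|x)-\lambda\tr(a)\big)\psi_a = B_\lambda\psi_a \qquad\mbox{in }L^2.
\end{align*}
As $\calE$ is dense, the semigroup of self-adjoint contractions $H_\lambda(t)$ is strongly continuous. Thus $H_\lambda(t)=e^{tA}$ for a self-adjoint operator $A\leq0$ which extends $B_\lambda|_\calE$.

A subspace of the domain of a generator is a core if it is dense in the whole space and invariant under the semigroup \cite[Proposition II.1.7]{EN00}. By \eqref{eq:HOnExp} this applies to $\calE$. So $A$ is the closure of $B_\lambda|_\calE$, and by Lemma~\ref{lem:Exp}~(2) it is also the closure of $B_\lambda|_\calD$.
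\end{proof}

\subsection{The image of the heat kernel transform}

To remove the parameter $t$, define a measure $\td\rho$ on $V_\CC$ by
\begin{align*}
 \int_{V_\CC}f(z)\td\rho(z) &:= \frac{2^{-r\lambda}}{\Gamma_\Omega(\frac nr)}\int_\Omega\int_Uf(ux^{\frac12})\td u\,\calK_\lambda(x)\td\mu_\lambda(x).
\end{align*}
Let $\calF$ be the space of entire functions that are square-integrable for $\td\rho$, with inner product $\langle-,-\rangle_\rho$.

\begin{proposition}\label{prop:Bergman}
$\calF$ is a Hilbert space with reproducing kernel $\calI_\lambda(z,w)$, and $\calP$ is a dense subspace.
\end{proposition}

\begin{proof}
Put $q_{\m,w}:=E_\m(\cdot,w)/(\lambda)_\m$. Integrating Lemma~\ref{lem:Schur} over $x$ by means of Lemma~\ref{lem:K}, we obtain
\begin{align}
 \int_{V_\CC}F\,\overline{q_{\m,w}}\td\rho &= F_\m(w)\label{eq:Reproduce}
\end{align}
for every entire $F$ for which the integrand is non-negative or integrable. The choice $F=q_{\m,w}$ gives $\|q_{\m,w}\|_\rho^2=E_\m(w,w)/(\lambda)_\m<\infty$. Hence \eqref{eq:Reproduce} holds for all $F\in\calF$. Moreover $\calP\subseteq\calF$, because the $q_{\m,w}$ span $\calP$.

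For fixed $w$ the $q_{\m,w}$ are pairwise orthogonal by \eqref{eq:Reproduce}, and their squared norms add up to $\calI_\lambda(w,w)$. The series $\calI_\lambda(\cdot,w)=\sum_\m q_{\m,w}$ therefore converges in $L^2(\td\rho)$ as well as pointwise. So $\calI_\lambda(\cdot,w)\in\calF$, and summing \eqref{eq:Reproduce} over $\m$ gives
\begin{align*}
 \langle F,\calI_\lambda(\cdot,w)\rangle_\rho &= F(w), & F\in\calF.
\end{align*}
In particular $|F(w)|^2\leq\calI_\lambda(w,w)\|F\|_\rho^2$. A Cauchy sequence in $\calF$ thus converges locally uniformly to an entire function, which represents its limit in $L^2(\td\rho)$. Hence $\calF$ is complete. Finally, if $F\perp\calP$, then all $F_\m$ vanish by \eqref{eq:Reproduce}, so $F=0$.
\end{proof}

\begin{theorem}\label{thm:Image}
Let $t>0$.
\begin{enumerate}
\item $\calF_{\lambda,t}(\Xi)$ is a Hilbert space with reproducing kernel $h_\lambda(2t,z,w)$, and $\calP e^{-\frac1{2t}\tr(z)}$ is a dense subspace.
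\item For $f\in L^2$ the function $\widetilde H_\lambda(t)f$ is the unique holomorphic extension of $H_\lambda(t)f$, and $\widetilde H_\lambda(t):L^2\to\calF_{\lambda,t}(\Xi)$ is a unitary isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item For $z=ux^{\frac12}$ we have $\omega_\lambda(\frac zt)=\calK_\lambda(\frac x{4t^2})$. Substituting $4t^2x$ for $x$ in the definition of $\|F\|_{\lambda,t}$ yields
\begin{align*}
 \|F\|_{\lambda,t}^2 &= (4t)^{r\lambda}\int_{V_\CC}\big|e^{\tr(z)}F(2tz)\big|^2\td\rho(z).
\end{align*}
So $F\mapsto(4t)^{\frac{r\lambda}2}e^{\tr(z)}F(2tz)$ maps $\calF_{\lambda,t}(\Xi)$ isometrically onto $\calF$. Proposition~\ref{prop:Bergman} now gives completeness, the density statement and the reproducing kernel
\begin{align*}
 (4t)^{-r\lambda}e^{-\frac1{2t}(\tr(z)+\tr(\overline w))}\calI_\lambda\left(\frac z{2t},\frac w{2t}\right) &= h_\lambda(2t,z,w).
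\end{align*}
\item We know that $\widetilde H_\lambda(t)f$ is entire. Since $\Omega$ is open in the real form $V$, a holomorphic function on $\Xi$ or $V_\CC$ is determined by its values on $\Omega$. This proves uniqueness.

For $x\in\Omega$ put $k_x:=h_\lambda(t,\cdot,x)\in L^2$ and $\KK_x:=h_\lambda(2t,\cdot,x)\in\calF_{\lambda,t}(\Xi)$, so that
\begin{align*}
 \langle f,k_x\rangle &= H_\lambda(t)f(x), & \langle F,\KK_x\rangle_{\lambda,t} &= F(x).
\end{align*}
The $k_x$ span a dense subspace because $H_\lambda(t)=e^{tB_\lambda}$ is injective by the spectral theorem. The $\KK_x$ span a dense subspace because $F|_\Omega=0$ implies $F=0$. By Proposition~\ref{prop:Kernel}~(3),
\begin{align*}
 \langle k_x,k_y\rangle &= h_\lambda(2t,y,x) = \langle\KK_x,\KK_y\rangle_{\lambda,t}, & x,y\in\Omega.
\end{align*}
Hence $k_x\mapsto\KK_x$ extends to a unitary isomorphism $W:L^2\to\calF_{\lambda,t}(\Xi)$. For $f\in L^2$ and $x\in\Omega$ we have
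\begin{align*}
 Wf(x) &= \langle Wf,Wk_x\rangle_{\lambda,t} = \langle f,k_x\rangle = H_\lambda(t)f(x),
\end{align*}
and therefore $W=\widetilde H_\lambda(t)$.\qedhere
\end{enumerate}
\end{proof}

\section{Example: The half-line}\label{sec:Example}

For $V=\RR$ we have $\Omega=\RR_+$, $\lambda>0$ and $B_\lambda=x\frac{\mathrm{d}^2}{\mathrm{d}x^2}+\lambda\frac{\mathrm{d}}{\mathrm{d}x}$. Formula \eqref{eq:HOnExp} reads
\begin{align*}
 H_\lambda(t)e^{-ax} &= (1+ta)^{-\lambda}e^{-\frac{ax}{1+ta}}.
\end{align*}
The group $U$ is the circle and $E_m(z,w)=(z\overline w)^m/m!$, so Lemma~\ref{lem:Schur} is Cauchy's formula for the Taylor coefficients. With $\widetilde I_\alpha(z)=(\frac z2)^{-\alpha}I_\alpha(z)$ and $\widetilde K_\alpha(z)=(\frac z2)^{-\alpha}K_\alpha(z)$, the Bessel functions are
\begin{align*}
 \calI_\lambda(z,w) &= \Gamma(\lambda)\widetilde I_{\lambda-1}(2\sqrt{z\overline w}), & \calK_\lambda(x) &= 2\widetilde K_{\lambda-1}(2\sqrt x).
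\end{align*}
Lemma~\ref{lem:K} becomes the Mellin transform $\int_0^\infty\calK_\lambda(x)x^{m+\lambda-1}\td x=m!\,\Gamma(m+\lambda)$, and $\calF$ is the space of Barut--Girardello \cite{BG71}. Theorem~\ref{thm:B} says that
\begin{align*}
 \widetilde H_\lambda(t)f(z) &= t^{-\lambda}\int_0^\infty e^{-\frac{z+x}t}\widetilde I_{\lambda-1}\left(\frac{2\sqrt{zx}}t\right)f(x)x^{\lambda-1}\td x
\end{align*}
maps $L^2(\RR_+,\frac{2^\lambda}{\Gamma(\lambda)}x^{\lambda-1}\td x)$ unitarily onto the space of entire functions with
\begin{align*}
 \|F\|_{\lambda,t}^2 &= \frac{2t^{-\lambda}}{\pi\Gamma(\lambda)}\int_\CC|F(z)|^2e^{\frac1t\Re z}\widetilde K_{\lambda-1}\left(\frac{|z|}t\right)|z|^{2\lambda-2}\td z<\infty,
\end{align*}
where $\td z$ is area measure. The constants and the exponent $2\lambda-2$ are those given by the general definitions. The corresponding example in the 2012 preprint of \cite{Moe14} prints the exponent as $2\lambda-1$.

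\end{document}
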